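\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{con}[equation]{Construction}
\newtheorem{rem}[equation]{Remark}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbb{A}}
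\newcommand{\bB}{\mathbb{B}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Pre}{\mathbf{Pre}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SG}{\Sigma^{\infty}_G}
\newcommand{\SH}{\Sigma^{\infty}_H}
\newcommand{\rtarr}{\longrightarrow}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[$G$-spectra as presheaves of spectra]
{$G$-spectra as presheaves of spectra,\\ via the Wirthm\"uller isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

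\begin{abstract}
We give a short proof of the theorem of Guillou and May that $G$-spectra, for a finite group $G$, are Quillen equivalent to presheaves of spectra on the spectral Burnside category. By the Wirthm\"uller isomorphism, each span of finite $G$-sets has a contractible space of transfers. These spaces compose strictly, so the suspension spectrum functor extends to spans. We then show that every such extension group completes mapping spaces, by checking that a certain matrix of integers is the identity. The rest of the proof is formal and nonequivariant.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

For a finite group $G$, the homotopy groups of a $G$-spectrum are Mackey functors, that is, additive functors on spans of finite $G$-sets. Guillou and May \cite{GM} showed that the $G$-spectrum itself has a description of the same kind. They applied an infinite loop space machine to the groupoids of spans to obtain a category $G\sA$ enriched in the category $\sS$ of orthogonal spectra, and they proved the following result.

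\begin{thm}[Main theorem]\label{intro}
The category $G\sS$ of orthogonal $G$-spectra and the category $\Pre(G\sA,\sS)$ of enriched functors $(G\sA)^{op}\rtarr\sS$ are connected by a zigzag of $\sS$-enriched Quillen equivalences.
\end{thm}

Our purpose is to give a simpler proof. There are two problems to solve. One must make transfer maps coherent, and one must compute the spectra of maps between suspension $G$-spectra of finite $G$-sets. We solve both with the Wirthm\"uller isomorphism, which says that a wedge indexed on a finite $G$-set is stably equivalent to the corresponding product.

For the first problem, define a transfer for $p\colon D\rtarr A$ to be a stable $G$-map from $A$ to $D$ over $A$, together with paths from its components at the points of $D$ to the identity map of the sphere. The space of transfers is a homotopy fiber of the Wirthm\"uller map, so it is contractible. Transfers compose strictly, since paths in a monoid can be multiplied pointwise. This is all that is needed to extend the suspension $G$-spectrum functor from maps to spans.

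For the second, we show that \emph{any} such extension exhibits the spectra of maps as the group completions of the groupoids of spans. Modulo smaller orbits, both the spans and the stable maps from $A$ to $G/H$ form a wedge of sphere spectra indexed on $A^H$. The comparison between them is therefore a matrix of integers, and one pullback of $G$-sets shows that it is the identity matrix.

Section~\ref{sec:statement} recalls the definitions and states the theorem precisely. The two arguments just described are in Sections~\ref{sec:transfers} and~\ref{sec:matrix}. Section~\ref{sec:Quillen} converts their conclusion into Quillen equivalences. An appendix, Section~\ref{sec:app}, shows that the proof does not depend on the construction of the machine that defines $G\sA$.

\medskip
\noindent{\bf Comparison with earlier proofs.}
The proof in \cite{GM} rests on a multiplicative equivariant infinite loop space machine and a multiplicative equivariant Barratt--Priddy--Quillen theorem, both supplied by \cite{GMMO}. Later proofs treat the $\infty$-categorical form of the theorem, stated in terms of Barwick's spectral Mackey functors \cite{Bar}. Those of Nardin \cite{Nar} and of Cnossen, Lenz, and Linskens \cite{CLL} use universal properties in parametrized higher category theory.

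The shortest earlier proof that we know is due to Clausen, Mathew, Naumann, and Noel \cite[Appendix~A]{CMNN}. It gives Mackey functors the Day convolution product, constructs monoidal geometric fixed point functors for them, and proves that representation spheres become invertible. A comparison functor then comes from the theorem that $G$-spectra are the universal monoidal inversion of those spheres, and isotropy separation shows that it is an equivalence. We keep only a form of this last step. All of the preceding ones are replaced by Lemma~\ref{contractible} and the explicit formula \eqref{product}. We need no products, geometric fixed points, or change of groups for Mackey functors, and no universal property of spans or of $G$-spectra. Nor do we assume the tom Dieck splitting or the calculation of $\pi_0^G$ of the sphere. The argument of \cite{CMNN} does give a monoidal equivalence, which is not part of Theorem~\ref{intro} and which we do not prove.

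Several of the ideas have earlier sources. The plan of first extending the suspension spectrum functor to spans and then applying the Morita theory of Schwede and Shipley \cite{SS} was proposed by Barwick, Glasman, and Shah \cite[\S11]{BGS}, who intended to use parametrized category theory and the equivariant Barratt--Priddy--Quillen theorem. Lenz \cite{Lenz} and Marc \cite{Marc} follow related plans globally and unstably. The principle that Wirthm\"uller isomorphisms force functoriality in spans underlies \cite{Nar,CLL}. The device of recording paths to the identity and multiplying them pointwise is borrowed from Steiner's operads \cite{St}, and the induction over orbits goes back to tom Dieck \cite{tD}. What we add is the direct construction of the extension and the observation that nothing about it, beyond its existence, is needed afterwards.

\section{Spans of finite $G$-sets and the $\sS$-category $G\sA$}\label{sec:statement}

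We index $G$-spectra on a complete universe and give $\sS$ and $G\sS$ their stable model structures \cite{MMSS,MM}. For a small $\sS$-category $\sD$, the presheaf category $\Pre(\sD,\sS)$ has objectwise weak equivalences and fibrations, and the represented presheaves are compact generators of its homotopy category \cite{SS2,GM0}. All of these are cofibrantly generated $\sS$-model categories.

An $\sS$-model category $\sM$ is a simplicial model category, with simplicial sets of maps $\Sing\sM(X,Y)_0$. We write $\sM_\infty$ for the homotopy coherent nerve of its subcategory of bifibrant objects. This is a stable $\infty$-category whose mapping spectra $\map(X,Y)$ are computed by the enrichment. We put $\Sp=\sS_\infty$. The model categories above have simplicial cofibrant and fibrant replacement functors \cite[\S13.2]{Riehl}, so a simplicial functor to $\sM$ gives a functor to $\sM_\infty$.

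\subsection{The $\infty$-category $\cB$ of $G$-spans}\label{sec:spans}

A span from $A$ to $B$ is a diagram
\[ A\xleftarrow{\ p\ } D\xrightarrow{\ q\ } B \]
of finite $G$-sets, which we denote by its apex $D$. Its composite with a span $E$ from $B$ to $C$ is $E\times_B D$. Spans and their isomorphisms form a bicategory.

Guillou and May strictify this bicategory by ordering the $G$-sets, ordering pullbacks lexicographically, and adjoining strict identity $1$-cells \cite[Definitions 1.7 and 6.2]{GM}. They call the result $G\sE'$, and we abbreviate it to $\sE$. We use only the following description of it. It is a small strict $2$-category, its hom categories $\sE(A,B)$ are permutative groupoids, and its composition is bilinear. Passage to underlying spans is a biequivalence to the bicategory of spans that takes sums to disjoint unions. We use the constraints of this biequivalence to identify the span underlying $E\circ D$ with $E\times_BD$.

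Taking nerves of hom groupoids gives a simplicial category $N\sE$. Its homotopy coherent nerve $\cB$ is the effective Burnside $\infty$-category of \cite{Bar}. A $G$-set over a disjoint union is a pair of $G$-sets over the summands, so $\cB$ is semiadditive. Both the direct sum of objects and the resulting sum of morphisms are given by disjoint union.

Let $G\sF$ be the category of finite $G$-sets, and let $\sE_0\subset\sE$ consist of the spans for which $p$ is a bijection and the isomorphisms between them. The strict $2$-functor $\sE_0\rtarr G\sF$ that sends $D$ to $qp^{-1}$ is a biequivalence. We thus obtain a functor
\[ \iota\colon G\sF\rtarr\cB, \]
which takes disjoint unions to direct sums. We write $q$ for $\iota(q)$ and $p^*$ for the span $A\xleftarrow{p}D\xrightarrow{=}D$. A general span is then equivalent to $q\circ p^*$.

\subsection{The statement of the main theorem}

Recall that a map $X\rtarr Y$ of homotopy associative and commutative Hopf spaces is a group completion if it identifies $\pi_0Y$ with the Grothendieck group of $\pi_0X$ and $H_*(Y)$ with $H_*(X)[(\pi_0X)^{-1}]$, for all field coefficients. By the Whitehead theorem, a map of connective spectra is an equivalence if on infinite loop spaces it carries one group completion of $X$ to another.

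\begin{defn}\label{machine}
A \emph{machine} is a multifunctor $\bK$, not necessarily symmetric, from permutative categories to connective orthogonal spectra, together with a map $\eta\colon B\sC\rtarr(\bK\sC)_0$ that is natural for strict maps. We require that the induced map $B\sC\rtarr\Omega^\infty\bK\sC$ be a group completion and that $\bK$ take an object $c$ of $\sC$, viewed as a nullary morphism, to the map $S\rtarr\bK\sC$ given by $\eta(c)$.

Applying $\bK$ to the hom groupoids, composition, and units of $\sE$ defines the $\sS$-category $G\sA$, with $G\sA(A,B)=\bK\sE(A,B)$.
\end{defn}

This is \cite[Definition 1.13]{GM}, where $\bK$ is the machine of \cite{GMMO} for the trivial group. Our proof applies to every machine. The following result is \cite[Theorem 1.14]{GM}, with a zigzag of length two.

\begin{thm}[Main theorem]\label{main}
There are a small $\sS$-category $\sH$ and $\sS$-enriched Quillen equivalences with left adjoints
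\[ G\sS\longleftarrow\Pre(\sH,\sS)\rtarr\Pre(G\sA,\sS). \]
Under them, $\SG B_+$ corresponds to $G\sA(-,B)$ for each finite $G$-set $B$.
\end{thm}

In particular, if a $G$-spectrum $X$ corresponds to a presheaf $Y$, then mapping out of these objects gives $X^H\simeq Y(G/H)$.

\section{Proof of the main theorem}

\subsection{The group completion approach to Theorem~\ref{main}}

Let $\Spc$ be the $\infty$-category of spaces and $\CMon$ that of commutative monoids in $\Spc$. The functor $\Omega^\infty\colon\Sp\rtarr\CMon$ has a left adjoint $M\mapsto M^{\gp}$. The spectrum $M^{\gp}$ is connective, and the unit $M\rtarr\Omega^\infty M^{\gp}$ is a group completion \cite{Seg,MS}. For a semiadditive $\infty$-category $\cC$, the forgetful functor
\begin{equation}\label{GGN}
\Fun^{\times}(\cC,\CMon)\rtarr\Fun^{\times}(\cC,\Spc)
\end{equation}
between $\infty$-categories of finite product preserving functors is an equivalence \cite[Corollary 2.5]{GGN}. Thus the mapping spaces of $\cC$ are naturally commutative monoids, and functors that preserve finite sums respect this structure.

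\begin{defn}
Let $h(A,B)=\cB(A,B)^{\gp}$. A functor $F$ from $\cB$ to a stable $\infty$-category that preserves finite sums induces, by adjunction, a natural map
\[ \phi\colon h(A,B)\rtarr\map(FA,FB). \]
We say that $F$ is \emph{group completing} if it preserves finite sums and $\phi$ is an equivalence for all $A$ and $B$.
\end{defn}

The equivariant content of the main theorem lies in the next two results.

\begin{thm}\label{exists}
There is a functor $F\colon\cB\rtarr G\sS_\infty$ such that $F\circ\iota\simeq\SG(-)_+$.
\end{thm}

\begin{thm}\label{every}
Every functor $F\colon\cB\rtarr G\sS_\infty$ such that $F\circ\iota\simeq\SG(-)_+$ is group completing.
\end{thm}

The remaining two results are formal.

\begin{prop}\label{GA}
There is a group completing functor $\cB\rtarr\Pre(G\sA,\sS)_\infty$ that sends $B$ to $G\sA(-,B)$.
\end{prop}

\begin{prop}\label{Morita}
There is an $\sS$-category $\sH$, with the same objects as $\cB$, that has the following property. Let $\sM$ be an $\sS$-model category and let $F\colon\cB\rtarr\sM_\infty$ be a group completing functor whose values form a set of compact generators. Then there is an $\sS$-enriched left Quillen equivalence $\Pre(\sH,\sS)\rtarr\sM$ that sends $\sH(-,B)$ to an object equivalent to $FB$.
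\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
The $\SG B_+$ are compact generators for $G\sS$, since the orbits among them represent the homotopy groups $\pi_*^H$. Apply Proposition~\ref{Morita} once to the functor of Theorems~\ref{exists} and~\ref{every} and once to that of Proposition~\ref{GA}.
\end{proof}

\subsection{Results from equivariant stable homotopy theory}

We need two classical facts. The first is the Wirthm\"uller isomorphism \cite{Wir}, \cite[II.6.2]{LMS}; see \cite[\S4]{Sch} for a direct proof for orthogonal spectra.

\begin{thm}\label{Wirth}
Let $H\subset G$ and let $X$ be an $H$-spectrum. The $G$-map
\[ G_+\wedge_HX\rtarr F_H(G_+,X) \]
adjoint to the projection $\pi\colon G_+\wedge_HX\rtarr X$ on the wedge summand of the identity coset is a stable equivalence.
\end{thm}

Applying this to sphere spectra, one orbit at a time, we see that the canonical map $\bigvee_ZS_H\rtarr\prod_ZS_H$ is a stable equivalence of $H$-spectra for every finite $H$-set $Z$.

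The second fact identifies the geometric fixed points of the sphere \cite[\S II.9]{LMS}. Here and below, fixed point spectra are derived.

\begin{lem}\label{geom}
Let $\widetilde W$ be a based $H$-CW complex such that $\widetilde W^H=S^0$ and $\widetilde W^K$ is contractible for all proper subgroups $K$. Then $(\SH\widetilde W)^K$ is trivial for proper $K$, and $S^0\subset\widetilde W$ induces an equivalence $S\rtarr(\SH\widetilde W)^H$.
\end{lem}

\begin{proof}
The first claim holds because $\widetilde W$ is $K$-contractible. For a based $H$-CW complex $X$ and a representation $V$, restriction
\[ [X,S^V\wedge\widetilde W]^H\rtarr[X^H,S^{V^H}] \]
is a bijection. Indeed, the cells outside $X^H$ have proper isotropy groups, and the corresponding fixed point spaces of the target are contractible. The second claim follows on taking $X$ to be a sphere and passing to the colimit over $V$.
\end{proof}

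\subsection{The contractible spaces of transfers}\label{sec:transfers}

Let $\rho$ be the regular representation of $G$. For finite sets $Y$ and $Z$, let
\[ \{Y,Z\}=\colim_n\,\Map_*(Y_+\wedge S^{n\rho},Z_+\wedge S^{n\rho}). \]
These are the morphism spaces of a topological category. When $Y$ and $Z$ are $H$-sets for some $H\subset G$, the group $H$ acts on $\{Y,Z\}$ by conjugation. Writing $1$ for a point, $\{1,Z\}$ is then the usual model for the infinite loop $H$-space of $\SH Z_+$. In particular, $Q=\{1,1\}$ is a topological monoid under composition, and $G$ acts on it by automorphisms.

Let $A\xleftarrow{p}D\xrightarrow{q}B$ be a span. Let $\Gamma(D)\subset\{A,D\}^G$ be the space of those $t$ that lie over $A$, in the sense that $t$ carries the wedge summand indexed by $a$ into the wedge of the summands indexed by $p^{-1}(a)$. For $d\in D$, let $t_d\in Q$ be obtained from $t$ by restricting to the summand $p(d)$ and projecting to the summand $d$.

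\begin{defn}
The \emph{space of transfers} $T(D)$ is the space of pairs $(t,\gamma)$, where $t\in\Gamma(D)$ and $\gamma$ is a $G$-map $D\times[0,1]\rtarr Q$, written $(d,s)\mapsto\gamma_d(s)$, such that
\[ \gamma_d(0)=t_d \quad\text{and}\quad \gamma_d(1)=\id. \]
It is functorial in isomorphisms of spans. When $p$ is a bijection it has a \emph{canonical point}, given by $t=p^{-1}$ and constant paths.
\end{defn}

\begin{lem}\label{contractible}
The space $T(D)$ is weakly contractible.
\end{lem}

\begin{proof}
By definition, it is the homotopy fiber of the map
\[ \Gamma(D)\rtarr\Map_G(D,Q),\qquad t\mapsto(t_d)_{d\in D}, \]
over the constant function at $\id$. Choose a point $a$ in each orbit of $A$, and let $H$ be its isotropy group and $Z=p^{-1}(a)$. Our map is the product over these points of the maps $\{1,Z\}^H\rtarr\Map_H(Z,Q)$. These are induced by $\bigvee_ZS_H\rtarr\prod_ZS_H$, so they are weak equivalences by Theorem~\ref{Wirth}.
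\end{proof}

\begin{con}\label{compose}
Let $B\xleftarrow{p'}E\xrightarrow{q'}C$ be a second span. The fiber of $E\times_BD$ over $d\in D$ is the fiber of $E$ over $q(d)$. Therefore $t'\in\Gamma(E)$ pulls back to an element $q^{\#}t'\in\{D,E\times_BD\}^G$ that lies over $D$ and is given on the summand $d$ by the restriction of $t'$ to the summand $q(d)$. Define $T(E)\times T(D)\rtarr T(E\times_BD)$ by
\begin{equation}\label{product}
(t',\gamma')\cdot(t,\gamma)=(q^{\#}t'\circ t,\ \gamma''),\qquad
\gamma''_{(e,d)}(s)=\gamma'_e(s)\circ\gamma_d(s).
\end{equation}
The paths $\gamma''$ start at the right points because $(q^{\#}t'\circ t)_{(e,d)}=t'_e\circ t_d$.

This product is natural in isomorphisms of spans. It is strictly associative under the canonical identification of iterated pullbacks. For the first coordinate, this holds because pullback preserves composites and is transitive. For the second, it is the associativity of $Q$. Canonical points are closed under products, and those of the identity spans are strict units.

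Finally, define
\[ \theta\colon T(D)\rtarr\{A,B\}^G,\qquad \theta(t,\gamma)=q\circ t. \]
This map is invariant under isomorphisms of spans. It takes units to identity maps and products to composites, since the projection $r\colon E\times_BD\rtarr E$ satisfies $r\circ q^{\#}t'=t'\circ q$, and hence $q'r\circ q^{\#}t'\circ t=(q't')\circ(qt)$.
\end{con}

\begin{proof}[Proof of Theorem~\ref{exists}]
Define
\[ \sP(A,B)=\hocolim_{D\in\sE(A,B)}\Sing T(D). \]
Explicitly, an $n$-simplex is a chain of isomorphisms $D_0\to\cdots\to D_n$ together with maps $\Delta^n\rtarr T(D_i)$ that correspond under these isomorphisms. The products \eqref{product} make $\sP$ a simplicial category. The projection $\sP\rtarr N\sE$ is an acyclic fibration on hom objects, by Lemma~\ref{contractible}, since its pullback to an $n$-simplex is $\Delta^n\times\Sing T(D_0)\rtarr\Delta^n$. Thus the homotopy coherent nerve of $\sP$ is equivalent to $\cB$.

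Now consider the orthogonal $G$-spectra
\[ \bQ A=\colim_n\,\Omega^{n\rho}(A_+\wedge S^{n\rho}\wedge S_G). \]
The inclusion $\SG A_+\rtarr\bQ A$ of the initial term is natural in $G$-maps. It is a stable equivalence, since the maps $X\rtarr\Omega^V\Sigma^VX$ are $\pi_*$-isomorphisms \cite[\S III.3]{MM} and the colimit is taken along levelwise closed inclusions. Elements of $\{A,B\}^G$ give maps $\bQ A\rtarr\bQ B$ by postcomposition, continuously and functorially. Therefore $\theta$ defines a simplicial functor $\sP\rtarr G\sS$ that sends $A$ to $\bQ A$. Let $F\colon\cB\rtarr G\sS_\infty$ be the resulting functor.

The canonical points lift the inclusion $N\sE_0\subset N\sE$ to a simplicial functor $N\sE_0\rtarr\sP$, and $\theta$ sends the canonical point of $T(D)$ to $qp^{-1}$. Thus the composite $N\sE_0\rtarr\sP\rtarr G\sS$ is equal to $N\sE_0\rtarr G\sF\xrightarrow{\bQ}G\sS$. This gives $F\circ\iota\simeq\bQ\simeq\SG(-)_+$.
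\end{proof}

\subsection{The proof that every extension is group completing}\label{sec:matrix}

We write $\bA=\SG A_+$ and $\bB=\SG B_+$, and we use the same letter for a $G$-map and the map of suspension $G$-spectra that it induces.

\begin{proof}[Proof of Theorem~\ref{every}]
Identify $F\circ\iota$ with $\SG(-)_+$. Since both $\iota$ and $\SG(-)_+$ take disjoint unions to sums, $F$ preserves finite sums. Fix $A$ and view $\phi$ as a natural transformation $k\rtarr m$ of functors $G\sF\rtarr\Sp$, where
\[ k(B)=h(A,B) \quad\text{and}\quad m(B)=\map(\bA,\bB). \]
Both functors take disjoint unions to sums, so it suffices to treat $B=G/H$. We proceed by induction on the order of $H$.

Let $\sJ$ be the category of those orbits $O\rtarr G/H$ over $G/H$ whose structure map is not invertible. It is empty when $H$ is trivial. Let $\bar k$ and $\bar m$ be the cofibers of
\[ \hocolim_{\sJ}k(O)\rtarr k(G/H) \quad\text{and}\quad \hocolim_{\sJ}m(O)\rtarr m(G/H). \]
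The orbits in $\sJ$ have isotropy groups of smaller order than $H$. By the inductive hypothesis, it suffices to prove that $\bar\phi\colon\bar k\rtarr\bar m$ is an equivalence.

We compute both sides from the following observation. For an orbit $D$, the map to $\Hom_G(D,G/H)$ gives an equivalence
\begin{equation}\label{sieve}
\hocolim_{O\in\sJ}\Hom_G(D,O)\xrightarrow{\ \simeq\ }\{f\colon D\to G/H \mid f\text{ is not invertible}\}.
\end{equation}
Indeed, the fiber over a map $f$ is the classifying space of the category of factorizations of $f$ through objects of $\sJ$. This category is empty if $f$ is invertible and has an initial object otherwise. In what follows, we identify the points $a\in A^H$ with the $G$-maps $a\colon G/H\rtarr A$.

\smallskip
\emph{The source of $\bar\phi$.}
Let $\cB^1(A,B)\subset\cB(A,B)$ be the union of the components of the spans whose apex is an orbit. A finite $G$-set is uniquely a disjoint union of orbits, so the map
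\[ \coprod_{n\geq0}\big(\cB^1(A,B)^n\big)_{h\Sigma_n}\rtarr\cB(A,B) \]
is an equivalence. That is, $\cB(A,B)$ is the free commutative monoid on $\cB^1(A,B)$. Composing left adjoints, we obtain the first of the equivalences
\begin{equation}\label{free}
k(B)\simeq\Sigma^\infty\cB^1(A,B)_+,\qquad \cB^1(A,B)\simeq\hocolim_{D\to A}\Hom_G(D,B).
\end{equation}
The second, in which $D$ runs over the groupoid of orbits over $A$, restates the definition of a span. Both are natural in $B\in G\sF$, since composing with a $G$-map does not change the apex.

Commuting homotopy colimits and using \eqref{sieve}, we see that $\hocolim_{\sJ}\cB^1(A,O)$ maps by an equivalence to the union of those components of $\cB^1(A,G/H)$ in which $q\colon D\rtarr G/H$ is not invertible. A span in any other component has no nontrivial automorphisms and is isomorphic to $a^*$ for a unique $a\in A^H$. Therefore
\[ \bar k\simeq\bigvee_{a\in A^H}S, \]
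and the spans $a^*$ give a basis of $\pi_0\bar k$.

\smallskip
\emph{The target of $\bar\phi$.}
The $G$-CW complex $\hocolim_{\sJ}O$ maps to $G/H$, so it has the form $G\times_HW$, where $W$ is the fiber over $eH$. By \eqref{sieve} with $D=G/K$, the space $W^K$ is contractible for proper subgroups $K$ of $H$, and $W^H$ is empty. Thus Lemma~\ref{geom} applies to the cofiber $\widetilde W$ of $W_+\rtarr S^0$. We have
\[ \bar m\simeq\map(\bA,G_+\wedge_H\SH\widetilde W)\xrightarrow{\ \simeq\ }\map_H(\SH A_+,\SH\widetilde W)\simeq\prod_{b\in A^H}S. \]
The first equivalence holds because $\bA$ is compact. The second restricts to $H$ and composes with $\pi$, and it is an equivalence by Theorem~\ref{Wirth}. The third is obtained by decomposing $A$ into $H$-orbits and applying Lemma~\ref{geom}.

To make this explicit on $\pi_0$, let $g$ be a self-map of $\SG G/H_+$ and define $\delta(g)\in\pi_0^H(\SH\widetilde W)=\bZ$ to be the class of the composite of stable $H$-maps
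\[ S^0\xrightarrow{\ eH\ }G/H_+\xrightarrow{\ g\ }G/H_+\xrightarrow{\ \pi\ }S^0\rtarr\widetilde W. \]
Then the image of $f\colon\bA\rtarr\SG G/H_+$ in $\pi_0\bar m$ has $b$th coordinate $\delta(f\circ b)$.

The function $\delta$ is additive. It vanishes on any map that factors through an object $O\rtarr G/H$ of $\sJ$, since $O_+\rtarr G/H_+\rtarr G_+\wedge_H\widetilde W$ is null homotopic. On an automorphism $w$ of the $G$-set $G/H$, it takes the value $1$ if $w=\id$ and the value $0$ otherwise, since only the identity fixes $eH$.

\smallskip
\emph{The matrix of $\bar\phi$.}
Both $\bar k$ and $\bar m$ are finite wedges of copies of $S$, so it suffices to prove that the matrix of $\pi_0\bar\phi$ is invertible. Its entries are
\[ \delta\big(F(a^*)\circ b\big)=\delta\big(F(a^*\circ b)\big),\qquad a,b\in A^H. \]
The span $a^*\circ b$ from $G/H$ to itself has apex
\[ P=\{(y,x)\in G/H\times G/H\mid a(y)=b(x)\}. \]
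It is the sum, over the orbits $O\subset P$, of the spans $G/H\xleftarrow{p}O\xrightarrow{q}G/H$ given by $p(y,x)=x$ and $q(y,x)=y$. If $q$ is not invertible, then $F(O)=q\circ F(p^*)$ factors through an object of $\sJ$ and contributes $0$. If $q$ is invertible, then so is $p$, by counting, and $F(O)$ is the automorphism $qp^{-1}$. This contributes $1$ if $O$ is the diagonal and $0$ otherwise. The diagonal is contained in $P$ if and only if $a=b$. The matrix is therefore the identity.
\end{proof}

\begin{rem}
By \eqref{free}, we have proven that $\map(\bA,\bB)\simeq\Sigma^\infty\cB^1(A,B)_+$. When $A$ is a point, this is the tom Dieck splitting of $(\SG B_+)^G$.
\end{rem}

\subsection{The passage to Quillen equivalences}\label{sec:Quillen}

No further equivariant homotopy theory is needed.

\begin{proof}[Proof of Proposition~\ref{GA}]
There is a functor $F\colon\cB\rtarr\Pre(G\sA,\sS)_\infty$ that sends $B$ to $G\sA(-,B)$ and is given on mapping spaces by
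\[ \eta\colon B\sE(A,B)\rtarr\Omega^\infty G\sA(A,B). \]
When $\eta$ commutes with pairings, $F$ is just $\eta$ followed by the enriched Yoneda embedding. Lemma~\ref{twocells} constructs it without that assumption. Since $\eta$ is additive on components, $F$ preserves sums of morphisms and zero morphisms in the homotopy category, hence it preserves finite direct sums. The map $\phi\colon h(A,B)\rtarr G\sA(A,B)$ is a map of connective spectra that carries one group completion of $B\sE(A,B)$ to another, so it is an equivalence.
\end{proof}

Call a functor $Y\colon\cB^{op}\rtarr\Sp$ \emph{additive} if it preserves finite sums. These are Barwick's spectral Mackey functors. The presheaf $h_B=h(-,B)$ is additive because $(-)^{\gp}$ preserves sums. Let $y_B=\Sigma^\infty\cB(-,B)_+$, and let $u\colon y_B\rtarr h_B$ be adjoint to the group completion map. We need the following form of the Yoneda lemma; compare \cite{Bar}.

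\begin{lem}\label{Yoneda}
If $Y$ is additive, then $u^*\colon\map(h_B,Y)\rtarr\map(y_B,Y)\simeq Y(B)$ is an equivalence.
\end{lem}

\begin{proof}
By adjunction and \eqref{GGN},
\begin{align*}
\Map(h_B,Y)&\simeq\Map_{\Fun(\cB^{op},\CMon)}(\cB(-,B),\Omega^\infty Y)\\
&\simeq\Map_{\Fun(\cB^{op},\Spc)}(\cB(-,B),\Omega^\infty Y)\simeq\Map(y_B,Y).
\end{align*}
Apply this to all suspensions of $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Morita}]
We use the following standard construction twice. An $\sS$-functor $J$ from a small $\sS$-category $\sD$ to an $\sS$-model category $\sM$ gives an enriched adjunction between $\Pre(\sD,\sS)$ and $\sM$. The right adjoint sends $X$ to $\sM(J-,X)$, and the left adjoint sends $\sD(-,d)$ to $Jd$. If the values of $J$ are cofibrant, then the right adjoint preserves fibrations and acyclic fibrations, so this is a Quillen adjunction.

Let $\mathfrak C$ be the left adjoint of the homotopy coherent nerve, and let $\sN$ be the category of presheaves on the $\sS$-category $\Sigma^\infty|\mathfrak C\cB|_+$. This is the category of simplicial functors $(\mathfrak C\cB)^{op}\rtarr\sS$, and $\sN_\infty\simeq\Fun(\cB^{op},\Sp)$.\footnote{This is \cite[Proposition 4.2.4.4]{HTT} for symmetric spectra of simplicial sets, transported along the simplicial Quillen equivalence with $\sS$ of \cite{MMSS}.} Choose bifibrant representatives of the $h_B$ in $\sN$, and let $\sH(A,B)=\sN(h_A,h_B)$. This $\sS$-category does not depend on $\sM$ or $F$.

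By adjunction, $F$ is a simplicial functor $\mathfrak C\cB\rtarr\sM$ with bifibrant values. The inclusion of $\sH$ and the functor $F$ thus give enriched left Quillen functors
\[ \Pre(\sH,\sS)\xrightarrow{\ \bT'\ }\sN\xrightarrow{\ \bT\ }\sM. \]
We show that the composite is a Quillen equivalence. From here on all functors are derived.

The right adjoint $\bU X=\map(F-,X)$ of $\bT$ takes additive values. By Lemma~\ref{Yoneda} and adjunction, $\bT u\colon FB\simeq\bT y_B\rtarr\bT h_B$ is therefore an equivalence. The unit $h_B\rtarr\bU\bT h_B\simeq\bU FB$ and the map $\phi\colon h_B\rtarr\bU FB$ both restrict along $u$ to the class of the identity map of $FB$, so they are homotopic, again by Lemma~\ref{Yoneda}. Since $F$ is group completing, the unit is an equivalence at $h_B$, and so
\[ \bT\colon\map(h_A,h_B)\rtarr\map(\bT h_A,\bT h_B) \]
is an equivalence. By the definition of $\sH$, the functor $\bT'$ also induces equivalences on the mapping spectra between represented presheaves.

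Thus $L=\bT\bT'$ is exact, preserves sums, and carries the compact generators $\sH(-,B)$ to the compact generators $FB$, inducing equivalences on their mapping spectra. We conclude as in \cite{SS}. For a generator $X$, the objects $Y$ for which $\map(X,Y)\rtarr\map(LX,LY)$ is an equivalence form a localizing subcategory that contains the generators, hence all objects. For arbitrary $Y$, the same then holds for the objects $X$. Therefore $L$ is fully faithful. Its essential image is a localizing subcategory that contains the $FB$, so $L$ is an equivalence.
\end{proof}

\begin{rem}
By Lemma~\ref{Yoneda}, the $h_B$ are compact generators of the $\infty$-category of additive presheaves. The last two paragraphs of the proof thus also show that $\bU$ is an equivalence from $G\sS_\infty$ to spectral Mackey functors. This form of the theorem needs only Theorems~\ref{exists} and~\ref{every} and Lemma~\ref{Yoneda}. The machine $\bK$ and the appendix play no part in it.
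\end{rem}

\section{Appendix: The machine $\bK$ and the $2$-cells of $\sE$}\label{sec:app}

Definition~\ref{machine} ensures that $\eta$ commutes with pairings on the vertices of classifying spaces. We show here that this suffices, by regarding the $n$-simplices of $N\sC$ as the objects of the functor category $\sC^{[n]}$.

\begin{lem}\label{twocells}
For any machine, there is a functor $\cB\rtarr\Pre(G\sA,\sS)_\infty$ that sends $B$ to $G\sA(-,B)$ and is homotopic to $\eta\colon B\sE(A,B)\rtarr\Omega^\infty G\sA(A,B)$ on each mapping space.
\end{lem}

\begin{proof}
With pointwise sums and composition, the groupoids $\sE(A,B)^{[n]}$ form a category $\sE^{[n]}$ enriched in permutative categories. Let $\sA_n=R\bK\sE^{[n]}$, where $R$ is a functorial replacement of $\sS$-categories by weakly equivalent ones with the same objects and with fibrant hom spectra (\cite[Proposition 6.3]{SS2}, \cite[\S2.4]{GM0}). Then $\sA_\bullet$ is a simplicial object in $\sS$-categories, and $\sA_0=R(G\sA)$. For a groupoid $\sC$, the constant diagram functor $\sC\rtarr\sC^{[n]}$ is an equivalence. By the group completion property, the degeneracies $\sA_0\rtarr\sA_n$ are therefore equivalences on hom spectra, hence on their zeroth spaces.

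Define simplicial categories $\sY$ and $\sZ$ by
\[ \sY(A,B)_n=\Sing_n\big(\sA_0(A,B)_0\big) \quad\text{and}\quad \sZ(A,B)_n=\Sing_n\big(\sA_n(A,B)_0\big). \]
The degeneracies induce $j\colon\sY\rtarr\sZ$. On hom objects, $j$ is the diagonal of a levelwise weak equivalence of bisimplicial sets, so it is a weak equivalence. Define $\kappa\colon N\sE\rtarr\sZ$ by sending an $n$-simplex $c$, viewed as an object of $\sE(A,B)^{[n]}$, to the constant singular simplex at $\eta(c)$. This is simplicial by the naturality of $\eta$. It preserves units and composition because $\bK$ preserves the substitution of nullary morphisms into binary ones.

Finally, $B\mapsto\sA_0(-,B)$ is a simplicial functor $\sY\rtarr\Pre(G\sA,\sS)$. Since $\sA_0(-,B)$ is a fibrant replacement of $G\sA(-,B)$, the Yoneda lemma shows that this functor identifies $\sY(A,B)$ with the derived mapping space $\Omega^\infty G\sA(A,B)$. The required functor is given by the zigzag
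\[ N\sE\xrightarrow{\ \kappa\ }\sZ\xleftarrow[\simeq]{\ j\ }\sY\rtarr\Pre(G\sA,\sS). \]

It remains to check that $\kappa$ and $j\eta$ agree in the homotopy category on $N\sC$, where $\sC=\sE(A,B)$. Let $X$ be the simplicial set whose $n$-simplices are the functors $[n]\times[n]\rtarr\sC$, so that $X_n=N_n(\sC^{[n]})$. The maps $\eta$ for the $\sC^{[n]}$ give a map $e\colon X\rtarr\sZ(A,B)$. The two projections $[n]\times[n]\rtarr[n]$ give maps $s_1,s_2\colon N\sC\rtarr X$ with $es_1=\kappa$ and $es_2=j\eta$. The map $s_2$ is a weak equivalence because each $\sC\rtarr\sC^{[n]}$ is an equivalence. Restriction to the diagonal of $[n]\times[n]$ is a left inverse to both $s_1$ and $s_2$. Hence $s_1$ and $s_2$ agree in the homotopy category, and so do $\kappa$ and $j\eta$.
\end{proof}

\end{document}
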